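\documentclass[final,1p,times]{elsarticle}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}

\begin{document}

\begin{frontmatter}

\title{Sharp Bounds on the Transparency and Opaqueness of a Plasma\\ of Small Shear Viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A small shear viscosity is expected to make hot QCD matter transparent to fluid dynamic fluctuations and opaque to quasi-particles. For plasmas described by a linearized Boltzmann equation, I turn both expectations into sharp inequalities. At every wavelength and time, a fluctuation keeps at least the fraction $(2-W)/(2+W)$ of its ideal amplitude, where $W$ is the Navier--Stokes damping exponent. The thermal weight of the quasi-particles that stay collimated for a time $t$ is at most of order $\eta/(sTt)$. For arbitrary binary scattering and collinear splitting, a gas of massless gluons obeys $(\eta/s)(\hat q/T^3)\ge 4\pi^2/75$, where $\hat q$ is the thermally averaged quenching parameter. This constant is optimal.
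\end{abstract}

\end{frontmatter}

\section{Introduction}

In nuclear collisions at RHIC and at the LHC, soft hadrons remember the geometry of the initial state, while hard partons lose much of their energy. Model comparisons attribute the first observation to a ratio of shear viscosity to entropy density $\eta/s\approx0.1$--$0.2$, and the second to a quenching parameter $\hat q/T^3\approx3$--$4$ (see the values collected in Ref.~\cite{Muller}). In his overview of Quark Matter 2012, Wiedemann~\cite{Wiedemann} organized these phenomena around two assertions. The first is that a fluid of minimal viscosity is maximally transparent to primordial fluctuations. He supported it with the Navier--Stokes damping factor $\exp(-\Gamma_sk^2t)$, where $\Gamma_s=\eta/(sT)$, which applies at small wave number $k$. The second is that the same fluid is maximally opaque to quasi-particles. He presented this as a hypothesis, and he suggested that quasi-particles, if present, should lift $\eta/s$ above the value $1/4\pi$ of Kovtun, Son and Starinets (KSS)~\cite{KSS}.

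Here I ask how much of this follows from the value of the viscosity when the interactions are otherwise unknown. The setting is the general linearized Boltzmann equation, with no gradient expansion and no assumption of a spectral gap. I prove a bound on the damping of {\it flow} at all scales (Theorem~\ref{thm:soft}) and two bounds on {\it quenching} (Theorems~\ref{thm:survival} and~\ref{thm:qhat}), and I show that they are optimal under their respective assumptions. Nothing is claimed for plasmas without a kinetic description, such as those with gravity duals. The inequalities are conditions that a quasi-particle picture has to meet, and they can therefore serve to test it.

\section{The persistence of soft fluctuations}

The damping law quoted in Ref.~\cite{Wiedemann} comes from linearized Navier--Stokes theory~\cite{FW}. Kinetic response functions have since been obtained at all wave numbers, analytically in relaxation time models~\cite{Romatschke,KW} and numerically in scalar theory and QCD~\cite{DOS}. They depart from fluid dynamics as $k\Gamma_s$ grows~\cite{DOS,KK}, but Du, Ochsenfeld and Schlichting~\cite{DOS} found that they remain similar among theories of equal $\Gamma_s$. Model-independent results have taken a different form. Causality bounds transport coefficients in units of the convergence radius of the gradient expansion~\cite{HSSW}. Gavassino~\cite{GavConv,GavGeom} and Serantes~\cite{Serantes} have bounded both this radius and the transport coefficients in terms of the slowest non-hydrodynamic time scale. That time scale is not bounded by $\eta$, and in many kinetic theories it is infinite~\cite{GavGapless}. Mathematical work on the acoustic limit~\cite{BGL,GJJ} proves convergence to ideal fluid dynamics at small Knudsen number for given collision kernels. I am not aware of a sharp real-time bound that involves only the viscosities.

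To derive one, consider quasi-particles of species $a$, with degeneracies $\nu_a$ and fixed masses $m_a\ge0$, at temperature $T$ and zero chemical potential. I write $\vec n=\vec p/p$, $\vec v=\vec p/E$, $f=1/(e^{E/T}\mp1)$ and
\begin{equation}
\int_p\;\equiv\;\sum_a\nu_a\int\frac{d^3p}{(2\pi)^3}\,f(1\pm f)\,,\qquad
\langle\phi,\psi\rangle=\int_p\phi\,\psi\,.
\end{equation}
Thermodynamics gives $\int_pp^2=3sT^2$ and $\int_pE^2=sT^2/c_s^2$, where $c_s$ is the speed of sound. A perturbation $\delta f=f(1\pm f)\,\phi$ obeys
\begin{equation}
(\partial_t+\vec v\cdot\vec\nabla)\,\phi=-C\phi\,.
\label{boltz}
\end{equation}
I call the collision operator $C$ {\it admissible} if it is self-adjoint, non-negative and rotationally invariant, and if it annihilates $E$ and $\vec p$. This covers any set of $n\leftrightarrow m$ processes that obey detailed balance, including the effective kinetic theory of QCD~\cite{AMY2}.

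For any function $g$ of momentum, the spectral theorem and the Cauchy--Schwarz inequality give the familiar variational principle~\cite{AMY1}
\begin{equation}
\langle g,C^{-1}g\rangle=\sup_\phi\frac{\langle g,\phi\rangle^2}{\langle\phi,C\phi\rangle}\,.
\label{var}
\end{equation}
With $S^{ij}=(p^2/E)(n^in^j-\delta^{ij}/3)$ and $B=p^2/(3E)-c_s^2E$, the shear and bulk viscosities are
\begin{equation}
\eta=\frac{\langle S^{xy},C^{-1}S^{xy}\rangle}{T}=\frac{\langle S^{ij},C^{-1}S^{ij}\rangle}{10\,T}\,,\qquad
\zeta=\frac{\langle B,C^{-1}B\rangle}{T}\,.
\label{visc}
\end{equation}
I take them to be finite wherever they appear. For massless particles, $B=0$ and $\zeta=0$.

Now let $(\delta T,\delta\vec u)$ be any smooth, periodic or localized solution of linearized {\it ideal} fluid dynamics,
\begin{equation}
\partial_t\,\delta\vec u+\vec\nabla\,\delta T/T=0\,,\qquad
\partial_t\,\delta T/T+c_s^2\,\vec\nabla\cdot\delta\vec u=0\,.
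\label{ideal}
\end{equation}
Its local equilibrium distribution corresponds to $\psi=(E\,\delta T/T+\vec p\cdot\delta\vec u)/T$. Write $(\phi,\psi)=\int d^3x\,\langle\phi,\psi\rangle$. By (\ref{ideal}), the squared norm $N=(\psi,\psi)$ is constant in time. Let $\phi$ be the exact solution of (\ref{boltz}) with $\phi=\psi$ at $t=0$, and define
\begin{align}
A(t)&=\frac{(\psi,\phi)}{N}\,,\qquad\qquad
\Sigma(t)=\frac1N\int_0^tdt'\,(\phi,C\phi)\,,\\
W(t)&=\frac1N\int_0^tdt'\!\int d^3x\;\frac{2\eta\,\sigma_{ij}\sigma_{ij}+\zeta\,(\vec\nabla\cdot\delta\vec u)^2}{T}\,,
\label{W}
\end{align}
where $\sigma_{ij}$ is the symmetric traceless part of $\partial_i\delta u_j$. Thus $A$ is the surviving fraction of the ideal signal, and $N\Sigma$ is the entropy actually produced. The quantity $NW$ is the Navier--Stokes entropy production evaluated on the ideal flow, so it is known without solving any dissipative equation. A shear wave has $W=\Gamma_sk^2t$, and a travelling sound wave in a massless plasma has $W=\frac23\Gamma_sk^2t$. These are the usual damping exponents.

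\begin{theorem}\label{thm:soft}
For every admissible $C$, every ideal solution and all $t\ge0$,
\begin{equation}
A\;\ge\;\frac{2-W}{2+W}\,.
\label{main1}
\end{equation}
Moreover, $\Sigma\le W$ and $(\phi-\psi,\phi-\psi)\le NW/2$. For each $W>0$ and each value of $\eta/s$, the right-hand side of (\ref{main1}) is the infimum of $A$ over admissible theories, flows and times.
\end{theorem}

The inequalities come from the relative entropy argument of Ref.~\cite{BGL}, combined with (\ref{var}) in the manner of Kipnis and Varadhan~\cite{KV}. The step that makes (\ref{main1}) sharp is to bound the produced entropy by the signal that has been lost.

\begin{proof}[Proof of the inequalities]
By (\ref{ideal}),
\begin{equation}
R\equiv(\partial_t+\vec v\cdot\vec\nabla)\psi=\big(S^{ij}\sigma_{ij}+B\,\vec\nabla\cdot\delta\vec u\big)/T\,.
\end{equation}
The two terms have angular momenta $\ell=2$ and $\ell=0$, which $C$ does not mix. Hence $\langle R,C^{-1}R\rangle$ is the integrand of (\ref{W}). Since $\vec v\cdot\vec\nabla$ is antisymmetric and $C\psi=0$,
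\begin{equation}
\frac{d}{dt}(\psi,\phi)=(R,\phi)\,,\qquad \frac{d}{dt}(\phi,\phi)=-2(\phi,C\phi)\,.
\label{balance}
\end{equation}
These differentiations are legitimate: in Fourier space the streaming term is bounded, and the initial data lie in the domain of $C$.

At each point, (\ref{var}) gives $\langle R,\phi\rangle^2\le\langle R,C^{-1}R\rangle\langle\phi,C\phi\rangle$. Integrating the first identity in (\ref{balance}) and applying Cauchy--Schwarz in space and time yields $(1-A)^2\le W\Sigma$. The second identity yields $1-2\Sigma=(\phi,\phi)/N\ge A^2$. Together,
\begin{equation}
(1-A)^2\le W\Sigma\le\tfrac12W\,(1-A)(1+A)\,,
\end{equation}
and since $A\le1$ this proves (\ref{main1}). Next, $2\Sigma\le1-A^2\le2(1-A)\le2\sqrt{W\Sigma}$ gives $\Sigma\le W$. Finally, $(\phi-\psi,\phi-\psi)/N=2(1-A)-2\Sigma\le2\sqrt{W\Sigma}-2\Sigma\le W/2$.
\end{proof}

The bound lies very close to the Navier--Stokes law,
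\begin{equation}
0\le e^{-W}-\frac{2-W}{2+W}\le\frac{W^3}{12}\,.
\label{cubic}
\end{equation}
Indeed, $(2+W)e^{-W}-(2-W)$ vanishes at $W=0$ together with its first derivative, and its second derivative $We^{-W}$ lies between $0$ and $W$. So higher gradients, branch cuts and gapless modes together can reduce the amplitude below $e^{-W}$ by at most $W^3/12$. For example, take a massless plasma with $\eta/s=0.12$ and $T=300$~MeV, and a sound wave with $k=1\,{\rm fm}^{-1}$. After $5$~fm/$c$, every admissible theory has $A\ge0.767$, while $e^{-W}=0.769$.

Other response functions are bounded in the same way. Let $G(t,k)$ be the normalized response of the energy density to an initial temperature wave in a massless plasma, as computed in Ref.~\cite{DOS}. Let $\psi$ and $\psi'$ be the ideal standing waves of equal norm that are pure temperature waves at times $0$ and $t$, respectively. They have the same $W(t)$. The overlap $(\psi',\phi)/N$ equals $\cos c_skt$ initially and $G$ at time $t$. The first identity in (\ref{balance}), written for $\psi'$, then gives
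\begin{equation}
|G(t,k)-\cos c_skt|\le\sqrt{W\Sigma}\le W=\frac23\,\Gamma_sk^2\left(t-\frac{\sin2c_skt}{2c_sk}\right).
\end{equation}
All theories of equal $\Gamma_s$ thus lie in one band, at every $k$.

One might suspect that $e^{-W}$ itself is a lower bound on $A$. The following construction shows that it is not.

\begin{proof}[Proof of optimality]
Fix $W>0$. Take one massless species and a shear wave with $\delta\vec u$ along $x$ and $\vec k$ along $z$. Let $Y_\ell$, $\ell\ge1$, be the normalized real spherical harmonics proportional to $\cos\varphi$. They satisfy
\[
n_zY_\ell=\alpha_\ell Y_{\ell+1}+\alpha_{\ell-1}Y_{\ell-1}\,,\qquad
\alpha_\ell^2=\frac{\ell(\ell+2)}{(2\ell+1)(2\ell+3)}\,,
\]
so that $\alpha_0=0$ and $\alpha_\ell^2\ge1/5$ for $\ell\ge1$. With the unit vector $e_1\propto p_x$, one has $A(t)=\langle e_1,e^{-(C+ikn_z)t}e_1\rangle$ and $\Gamma_s=\langle n_ze_1,C^{-1}n_ze_1\rangle$.

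Choose an integer $L$ and a number $h>0$. Let $\mathsf J$ be the $2L\times2L$ Jacobi matrix whose spectral measure in its first basis vector is uniform on $\pm2\pi,\pm4\pi,\dots,\pm2\pi L$. Its diagonal vanishes because this measure is even. Call its off-diagonal entries $h_3,\dots,h_{2L+1}$, and set $h_1=h$ and $h_2=\sqrt{2L}\,h$. Take $k>\sqrt5\,\max_\ell h_\ell$. Then there are normalized radial functions $r_1\propto p$ and $r_2,\dots,r_{2L+2}$ with
\[
k\,\alpha_\ell\,\langle r_\ell,r_{\ell+1}\rangle=h_\ell\,.
\]
It suffices to pick unit vectors at the appropriate angles in a two-dimensional space of functions. Put $e_\ell=r_\ell Y_\ell$. Let $P$ project onto the span of $E$ and all rotations of the $e_\ell$, and let $P_2$ project onto the span of the rotations of $e_2$. The operator
\begin{equation}
C=\frac{h^2}{W}\,P_2+M\,(1-P)
\label{extremal}
\end{equation}
is admissible, and it has $\Gamma_sk^2=W+O(1/M)$.

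For $\lambda>0$ and $M\to\infty$, block inversion reduces $(\lambda+C+ikn_z)^{-1}$ to the resolvent of the compression to the range of $P$. On the span of the $e_\ell$, the compression of $kn_z$ is tridiagonal with entries $h_\ell$. The Laplace transform of $A$ therefore tends to the continued fraction
\[
\hat A(\lambda)=\left[\lambda+\frac{h^2}{\lambda+h^2/W+2Lh^2\,[(\lambda+i\mathsf J)^{-1}]_{11}}\right]^{-1}=\frac{1}{\lambda+1/Z}\,,
\]
where
\[
Z=\frac{\lambda}{h^2}+\frac1W+\sum_{j=1}^{L}\frac{2\lambda}{\lambda^2+4\pi^2j^2}
\;\longrightarrow\;\frac1W+\frac12\coth\frac\lambda2-\frac1\lambda\qquad(h,L\to\infty)\,.
\]
In this limit,
\[
\hat A(\lambda)=\frac1\lambda-\frac1{\lambda^2}\,\frac{2W\,(1-e^{-\lambda})}{2+W-(2-W)\,e^{-\lambda}}\,.
\]
Expand in powers of $e^{-\lambda}$. Positive powers contribute only for $t>1$, so the inverse transform is $1-2Wt/(2+W)$ on $0\le t\le1$. At $t=1$ it equals $(2-W)/(2+W)$.

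It remains to pass from the transforms to the functions. The argument following (\ref{balance}), with $\Sigma\le1/2$, gives $|A(t)-A(t')|^2\le\Gamma_sk^2|t-t'|/2$. The amplitudes are thus equicontinuous and bounded by $1$. Along a diagonal sequence in $(M,h,L)$ they converge locally uniformly to the function just found, by the Arzel\`a--Ascoli theorem and uniqueness of Laplace transforms. Finally, the rescaling $(C,k,t)\to(cC,ck,t/c)$ leaves $A$ and $W$ unchanged and sets $\eta/s$ to any desired value.
\end{proof}

I do not know whether the operators (\ref{extremal}) can be approximated by collision integrals with positive transition rates. The room for improvement in that smaller class is limited by (\ref{cubic}), since ordinary kinetic theories reach $e^{-W}$ at long wavelength.

The inequalities also hold in expanding matter. For massless particles, a local equilibrium distribution $f$ solves the Boltzmann equation exactly whenever $\beta^\mu=u^\mu/T$ is a conformal Killing vector. Examples are the Hubble flow $\beta^\mu\propto x^\mu$ and the finite fireball $\beta^\mu\propto(r_0^2+t^2+r^2,\,2t\vec r\,)$. Perturbations then obey $p\cdot\partial\phi=-E\,C\phi$, where $E=u\cdot p$ and $C$ acts in the local rest frame at the local temperature. Replace $(\phi,\psi)$ by the flux of $J^\mu[\phi,\psi]=\int_p(p^\mu/E)\,\phi\psi$ through a Cauchy surface; this is the bilinear form of the information current~\cite{GAH}. Since $p\cdot\partial f=0$, regular localized solutions satisfy
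\[
\partial_\mu J^\mu[\psi,\phi]=\langle R,\phi\rangle\,,\qquad
\partial_\mu J^\mu[\phi,\phi]=-2\langle\phi,C\phi\rangle\,,
\]
with $\psi=-p\cdot\delta\beta$ and $R=p\cdot\partial\psi/E$. The ideal equations read $\langle p^\mu,R\rangle=0$. They make $N$ constant, and they remove the $\ell=0,1$ parts of $R$, which are combinations of $E$ and $\vec p$. What is left is $R=S^{ij}\sigma_{ij}/T$, with $\sigma_{ij}$ the shear of the perturbed flow. The proof then goes through unchanged for arbitrary $\eta(T)$, with (\ref{W}) integrated between the two surfaces. Bjorken flow is not covered, because that background is itself out of equilibrium.

\section{The opaqueness of a near-perfect fluid to its quasi-particles}

Does a small viscosity force quasi-particles to be quenched, and if so, how strongly? The expectation goes back to the mean free path estimates of Danielewicz and Gyulassy~\cite{DG}. Majumder, M\"uller and Wang~\cite{MMW} turned these into the approximate relation $\eta/s\approx1.25\,T^3/\hat q$ for a weakly coupled gluon plasma, and they conjectured that $\eta/s$ is much larger than this at strong coupling. M\"uller~\cite{Muller} evaluated the product $(\eta/s)(\hat q/T^3)$ at leading logarithmic order and, using Ref.~\cite{GMT}, at next-to-leading order. Dusling, Moore and Teaney~\cite{DMT} related energy loss to the viscous correction of the distribution function, and Ohanaka and Lin~\cite{OL} expressed the Chapman--Enskog viscosity in terms of all binary cross sections. None of these results is an inequality between $\eta$ and $\hat q$ for general interactions. The rigorous bound $\Gamma_s\le\tau_g$~\cite{GavGeom}, with $\tau_g$ the longest non-hydrodynamic lifetime, shows that opaqueness implies small viscosity. The hypothesis of Ref.~\cite{Wiedemann} is the converse.

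To state a converse, one needs a measure of quenching that is insensitive to collinear splitting. Add a parton of species $a$ and momentum $\vec p$ to the plasma at $t=0$. The spatial integral of the perturbation evolves with $e^{-Ct}$. By self-adjointness and rotational invariance, the total traceless stress that it carries at time $t$ is
\begin{equation}
(e^{-Ct}S^{ij})_a(\vec p)=\kappa_a(p,t)\,S^{ij}(\vec p)\,.
\end{equation}
I call $\kappa$ the collimation. For massless partons, it is the mean of $\sum_i(E_i/E)(3\cos^2\theta_i-1)/2$ over the shower, where $\theta_i$ is the angle to $\vec p$, recoils are included and the thermal background is subtracted. It equals $1$ for a parton that has at most split collinearly. It vanishes once the energy and momentum have passed into local equilibrium. Denote by $\overline X=\int_pp^2X/(3sT^2)$ the thermal average which, for massless partons, weights each by its share of the heat capacity.

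\begin{theorem}\label{thm:survival}
For every admissible $C$ and all $t>0$,
\begin{equation}
\overline{v^2\kappa^2}\;\le\;\frac{5}{2e}\,\frac{\eta}{s}\,\frac{1}{Tt}\,.
\label{main2}
\end{equation}
For massless partons, the bound is optimal at every $t\ge5\Gamma_s/2$.
\end{theorem}

\begin{proof}
Since $\lambda e^{-2\lambda t}\le1/(2et)$ for $\lambda\ge0$, the spectral theorem and (\ref{visc}) give
\[
2sT^2\;\overline{v^2\kappa^2}=\langle S^{ij},e^{-2Ct}S^{ij}\rangle\le\frac{10\,T\eta}{2et}\,.
\]
For optimality, let massless partons of the same species scatter only head-on, $(\vec p,-\vec p)\to(\vec p\,',-\vec p\,')$. Such collisions preserve $p$. They therefore act on $\ell=2$ functions as multiplication by a rate $\gamma_a(p)$, which can be chosen freely. Then $\kappa=e^{-\gamma t}$ and $5\Gamma_s=\overline{1/\gamma}$. Take $\gamma=1/(2t)$ on a set of momenta of weight $5\Gamma_s/(2t)$, and let $\gamma\to\infty$ elsewhere. This gives equality in the limit.
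\end{proof}

For $\eta/s=0.12$ and $T=300$~MeV, the massless partons that keep $\kappa\ge1/2$ over $5$~fm thus carry less than $6\%$ of the heat capacity. In this averaged sense the hypothesis holds. The example also shows that it does not hold parton by parton. If the slow set is $p>p_0\gg T$, its lifetime is of order $\Gamma_s\,(T/p_0)^4e^{p_0/T}$. Small viscosity alone therefore does not imply the quenching of very hard probes, and any such inference needs an assumption about the energy dependence of the interactions.

I now turn to $\hat q$. Suppose that $C=C_{2\leftrightarrow2}+C_{\rm coll}$. The second term describes collinear processes of any multiplicity and any rate, with or without the Landau--Pomeranchuk--Migdal effect. All that is needed is that it is admissible and annihilates
\begin{equation}
\chi^{ij}=E\,(n^in^j-\delta^{ij}/3)\,.
\end{equation}
The first term describes binary collisions $12\to34$,
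\begin{equation}
\langle\phi,C_{2\leftrightarrow2}\,\phi\rangle=\frac12\int d\mathcal R\,(\phi_3+\phi_4-\phi_1-\phi_2)^2\,.
\label{binary}
\end{equation}
Here $d\mathcal R$ is the equilibrium number of collisions per unit volume and time. It contains the statistical factors and arbitrary in-medium matrix elements, which need not be Lorentz invariant. I assume that the legs can be paired as $1\to3$ and $2\to4$ with $m_1=m_3$ and $m_2=m_4$. This allows all binary processes of massless partons, and elastic scattering for any masses. By detailed balance, $d\mathcal R$ is invariant under $(1,2)\leftrightarrow(3,4)$, and any pairing that respects this symmetry may be used. The effective kinetic theory of QCD~\cite{AMY2} has this structure.

The mean squared transverse momentum $\hat q_a(p)$ that a parton acquires per unit time is defined by requiring, for all functions $g_a(p)$,
\begin{equation}
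\int_pg\,\hat q=\int d\mathcal R\,\big(g_1\,p_3^2\sin^2\theta_{13}+g_2\,p_4^2\sin^2\theta_{24}\big)\,,
\label{qhat}
\end{equation}
where $\theta_{13}$ and $\theta_{24}$ are the deflection angles in the rest frame of the plasma. For a massless parton with $p\gg T$, this is the usual quenching parameter, without a cutoff on the momentum transfer.

\begin{theorem}\label{thm:qhat}
For any such collision operator,
\begin{equation}
\frac{\eta}{s}\;\ge\;\frac{s\,T^3}{5\int_p\hat q/v^2}\,.
\label{main3}
\end{equation}
The constant $1/5$ is optimal. It remains optimal for massless gluons, with or without quarks, if the $\hat q_a$ are prescribed and independent of momentum, and all transition rates are non-negative.
\end{theorem}

It is well known that collinear splitting does not relax the stress directly, although it lowers $\eta$ by redistributing energy~\cite{ST}. This suggests using $\chi^{ij}$, the linear ansatz of Ref.~\cite{DMT}, as trial function in (\ref{var}). The difficulty is that binary collisions change $\chi^{ij}$ by exchanging energy as well as by deflecting partons, and $\hat q$ does not measure energy exchange. The following kinematic inequality resolves this at all angles.

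\begin{lemma}
For every collision that conserves energy and momentum, with $m_1=m_3$ and $m_2=m_4$, the tensor $\Delta\chi=\chi_3+\chi_4-\chi_1-\chi_2$ satisfies
\begin{equation}
|\Delta\chi|^2\equiv\Delta\chi^{ij}\Delta\chi^{ij}\le4\,\big(E_1E_3\sin^2\theta_{13}+E_2E_4\sin^2\theta_{24}\big)\,.
\label{kin}
\end{equation}
\end{lemma}

\begin{proof}
Let $\omega=E_3-E_1=E_2-E_4$ and $\vec q=\vec p_3-\vec p_1=\vec p_2-\vec p_4$. If $\vec q=0$, then $\Delta\chi=0$. Otherwise put $\vec z=\vec q/q$ and
\[
X^{ij}=E_3n_3^in_3^j-E_1n_1^in_1^j-\omega z^iz^j\,,\qquad
X'^{\,ij}=E_4n_4^in_4^j-E_2n_2^in_2^j+\omega z^iz^j\,.
\]
The $\delta^{ij}$ terms cancel by energy conservation, so $\Delta\chi=X+X'$. Expanding the square,
\[
|X|^2=2E_1E_3\sin^2\theta_{13}+2\omega^2-2\omega\,\big[E_3(\vec n_3\cdot\vec z)^2-E_1(\vec n_1\cdot\vec z)^2\big]\,.
\]
The momenta $\vec p_1$ and $\vec p_3$ have the same component orthogonal to $\vec z$. Call its length $b$, so that $(\vec n_i\cdot\vec z)^2=1-b^2/p_i^2$ for $i=1,3$. Then
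\[
|X|^2=2E_1E_3\sin^2\theta_{13}+2b^2\,(E_3-E_1)\left(\frac{E_3}{p_3^2}-\frac{E_1}{p_1^2}\right).
\]
The last term is non-positive, because $E/(E^2-m^2)$ decreases with $E$. In the same way, $|X'|^2\le2E_2E_4\sin^2\theta_{24}$. The claim follows from $|X+X'|^2\le2|X|^2+2|X'|^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:qhat}]
For any masses, $\langle S^{ij},\chi^{ij}\rangle=\frac23\int_pp^2=2sT^2$. Take $g=S^{xy}$ and $\phi=\chi^{xy}$ in (\ref{var}). By rotational invariance, each resulting scalar product is one tenth of the full contraction, so
\begin{equation}
\eta\ge\frac{2s^2T^3}{5\,\langle\chi^{ij},C\chi^{ij}\rangle}\,.
\label{trial}
\end{equation}
Only $C_{2\leftrightarrow2}$ contributes to the denominator. The inequality of arithmetic and geometric means gives $E_1E_3\le\frac12(p_3^2/v_1^2+p_1^2/v_3^2)$, and likewise for $E_2E_4$. Detailed balance makes the two terms contribute equally under the integral. With (\ref{binary}), (\ref{kin}) and (\ref{qhat}),
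\[
\langle\chi^{ij},C\chi^{ij}\rangle\le2\int d\mathcal R\left(\frac{p_3^2\sin^2\theta_{13}}{v_1^2}+\frac{p_4^2\sin^2\theta_{24}}{v_2^2}\right)=2\int_p\frac{\hat q}{v^2}\,.
\]
This proves (\ref{main3}).

For optimality, take massless partons with the head-on collisions used above. Choose their rates to give the prescribed constants $\hat q_a>0$, equal for quarks and antiquarks. For $\phi^{ij}=g(p)(n^in^j-\delta^{ij}/3)$ and scattering angle $\theta$, one has $|\Delta\phi|^2=8g^2\sin^2\theta$. Comparing (\ref{binary}) with (\ref{qhat}) gives $\gamma_a=3\hat q_a/p^2$. Now add $M$ times a fixed collinear operator, even under charge conjugation, with positive rates for $g\leftrightarrow gg$, $q\leftrightarrow qg$ and $g\leftrightarrow q\bar q$. By (\ref{var}), the viscosity decreases to a limit $\eta_\infty$ as $M\to\infty$.

Choose functions $\phi_M$ with $\langle\phi_M,C\phi_M\rangle=1$ and $\langle S^{xy},\phi_M\rangle^2\to T\eta_\infty$. By symmetry, they can be taken proportional to $n^xn^y$ and even under charge conjugation. They lie in the unit ball of the Hilbert norm $(\int_p\gamma\phi^2)^{1/2}$, so a subsequence has a weak limit $\phi$ in that ball. The functional $\langle S^{xy},\cdot\,\rangle$ is continuous in this norm because $\int_pp^4<\infty$. Hence $\langle S^{xy},\phi\rangle^2=T\eta_\infty$.

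The collinear quadratic form is at most $1/M$ on $\phi_M$. It is convex and, by Fatou's lemma, lower semicontinuous, so it vanishes on $\phi$. The radial parts of $\phi$ therefore satisfy, almost everywhere,
\[
\phi_g(p+p')=\phi_g(p)+\phi_g(p')=\phi_q(p)+\phi_q(p')\,.
\]
The only measurable solutions are linear with a common slope, so $\phi\propto\chi^{xy}$. It follows that $T\eta_\infty\le\langle S^{xy},\chi^{xy}\rangle^2/\int_p\gamma\,(\chi^{xy})^2$. Since $\int_p\gamma\,\chi^{ij}\chi^{ij}=2\int_p\hat q$, the limit saturates (\ref{main3}).
\end{proof}

Inelastic processes at finite angles lie outside Theorem~\ref{thm:qhat}, but (\ref{trial}) holds for every admissible $C$. Its denominator contains $\int_pE\,\frac{d}{dt}\sum_iE_i\sin^2\theta_i\big|_{t=0}$, the initial broadening rate of the whole shower, which then takes the place of $2\int_p\hat q/v^2$.

To obtain numbers for massless partons, let $\hat q_A$ and $\hat q_F$ be the averages of $\hat q$ for gluons and quarks with weight $f(1\pm f)$. Each bosonic state contributes $T^3/6$ to $\int_p1$, and each fermionic state $T^3/12$. A gluon gas has $s=32\pi^2T^3/45$ and $\int_p\hat q=\frac83T^3\hat q_A$. With three flavors and Casimir scaling $\hat q_A=\frac94\hat q_F$, one has $s=19\pi^2T^3/9$ and $\int_p\hat q=9\,T^3\hat q_F$. The optimal bounds are then
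\begin{equation}
\frac{\eta}{s}\,\frac{\hat q_A}{T^3}\ge\frac{4\pi^2}{75}\approx0.53\quad(N_f=0)\,,\qquad\quad
\frac{\eta}{s}\,\frac{\hat q_F}{T^3}\ge\frac{19\pi^2}{405}\approx0.46\quad(N_f=3)\,.
\label{numbers}
\end{equation}
The leading logarithmic values of these products in QCD, $1.84$ and $1.63$~\cite{Muller}, respect them. The relation of Ref.~\cite{MMW} thus has an exact counterpart as a lower bound, in which $1.25$ must be replaced by $4\pi^2/75$.

Equation (\ref{numbers}) makes quantitative the suggestion that quasi-particles keep $\eta/s$ above the KSS value. A three-flavor parton gas of this kind can reach $1/4\pi$ only if $\hat q_F/T^3\ge76\pi^3/405\approx5.8$. If thermal quarks have $\hat q_F/T^3\le4$, then $\eta/s>0.115$, which is $45\%$ above the KSS value, however fast the collinear radiation. This last inference is conditional. Jets measure $\hat q$ at high momentum and with a cutoff, and (\ref{numbers}) uses the entropy of a massless gas. Massive quasi-particle models should be compared with (\ref{main3}) directly.

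In both the soft and the hard sector, then, the viscosity places exact limits on any kinetic description of the plasma. It remains open whether comparable limits hold for fluctuations of large amplitude, and for a plasma in which quasi-particles carry only part of the entropy.

\end{document}
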